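\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks,bookmarksnumbered]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\rsd}{rsd}
\newcommand{\ind}{\overline K}
\title{Clique partitions from one defective elimination order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C35, 05C70, 05C17}
\keywords{Clique partition, chordal graph, elimination order, triangle packing, stability}
\begin{document}
\begin{abstract}
Okechukwu proved that, for fixed $s$ and large $n$, the largest clique partition number of an $n$-vertex graph of rooted simplicial defect at most $s$ is $\lfloor(n+s)(n+s+1)/6\rfloor-\binom{s+1}{2}$, and he found the extremal graphs. The case $s=0$ settles a question of Erd\H{o}s, Ordman and Zalcstein on chordal graphs. We give a short proof of this theorem. The proof needs only one elimination order, with no prescribed final clique, and it applies as soon as $n$ exceeds an absolute constant times $s+1$. Apart from linear programming duality, its only external input is the Haxell--R\"odl theorem for triangles.
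\end{abstract}
\maketitle

\section{Introduction}

A \emph{clique partition} of a graph $G$ is a family of complete subgraphs in which every edge of $G$ appears exactly once. The least size of such a family is denoted by $\cp(G)$. On $n$ vertices it is at most $\lfloor n^2/4\rfloor$, by a theorem of Erd\H{o}s, Goodman and P\'osa \cite{EGP}. Erd\H{o}s, Ordman and Zalcstein \cite{EOZ} improved the constant $1/4$ for chordal graphs and showed that it cannot be taken below $1/6$. Whether chordal graphs satisfy $\cp(G)\le n^2/6+O(n)$ became Erd\H{o}s Problem~81 \cite{Bloom}. Okechukwu \cite{Oke} recently answered this question by proving an exact theorem for a wider class. We give a simpler proof of that theorem.

Call a vertex \emph{$s$-simplicial} if some clique in its neighbourhood omits at most $s$ of its neighbours. An order of $V(G)$ is \emph{$s$-defective} if each vertex is $s$-simplicial in the graph induced by itself and the later vertices. Following \cite{Oke}, we say that $G$ has \emph{rooted simplicial defect} at most $s$, written $\rsd(G)\le s$, if for every induced subgraph $F$ and every clique $P\subsetneq V(F)$, possibly empty, some vertex outside $P$ is $s$-simplicial in $F$. Taking $P$ empty and deleting vertices one at a time shows that such a graph has an $s$-defective order. For $s=0$ both conditions describe the chordal graphs \cite{Dirac}.

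Write $\vee$ for the join and $\sqcup$ for the disjoint union of graphs, and put
\[
 Q_s(n)=\left\lfloor\frac{(n+s)(n+s+1)}6\right\rfloor-\binom{s+1}{2}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. If $s\ge0$ and $n\ge(s+1)n_0$, then every graph $G$ of order $n$ with an $s$-defective order satisfies $\cp(G)\le Q_s(n)$. Equality holds if and only if $G$ is one of the graphs
\begin{equation}\label{eq:extremal}
 \left(K_{h-s}\sqcup\ind_s\right)\vee\ind_{n-h},
 \qquad h\text{ a nearest integer to }\frac{2(n+s)+1}{6}.
\end{equation}
These graphs have rooted simplicial defect at most $s$.
\end{theorem}

The main theorem of \cite{Oke} follows, with explicit dependence on $s$.

\begin{corollary}[{\cite[Theorem~1.1]{Oke}}]\label{cor:rooted}
Let $s\ge0$ and $N_s=(s+1)n_0$. Every graph $G$ of order $n$ with $\rsd(G)\le s$ satisfies
\[
 \cp(G)\le Q_s(n)+N_s^2.
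\]
For $n\ge N_s$, the maximum of $\cp(G)$ over these graphs is $Q_s(n)$, and it is attained exactly by the graphs \eqref{eq:extremal}.
\end{corollary}

The hypothesis of Theorem~\ref{thm:main} is strictly weaker than the rooted one. For instance, subdivide one edge of $K_{3,3}$. The resulting graph is $2$-degenerate, so it has a $1$-defective order. Its only $1$-simplicial vertex is the new one, so its rooted defect exceeds one.

On the way we prove the stability assertion of \cite[Theorem~1.3]{Oke} under the same weaker hypothesis.

\begin{theorem}\label{thm:stability}
Consider a sequence of graphs $G$ of orders $n\to\infty$, each with an $s$-defective order, where $s=o(n)$. If $\cp(G)\ge n^2/6-o(n^2)$, then $V(G)=A\sqcup B$, where $A$ is a clique and
\[
 |A|=\frac n3+o(n),\qquad e(B)=o(n^2),\qquad e(A,B)=|A||B|-o(n^2).
\]
\end{theorem}

We keep the general plan of \cite{Oke}: signed edge weights give stability, and triangles across a cut then give the exact value. Related stability arguments for other clique decomposition problems appear in \cite{BLPPPV,Zhang}. The proof is shortened in three places.
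\begin{enumerate}[label=\textup{(\arabic*)}]
\item Stability follows from one averaging inequality at one $s$-simplicial vertex, and only triangles enter the linear program. Thus we need no constraints for larger cliques, no random cover estimate, and no rounding lemma for cliques of several sizes.
\item The triangles are chosen greedily, apart from one recolouring step. This replaces Galvin's theorem \cite{Galvin} and the random assignment of balanced colour classes.
\item The vertices are sorted once, by their signed degree across the cut, and one count in the elimination order finishes the proof. The number of exceptional vertices need not be bounded. This removes the minimum-degree reduction, the forbidden configuration, the normal form and the optimization over limiting neighbourhood sizes.
\end{enumerate}

Several ingredients have earlier sources. The examples and the quadratic in Section~\ref{sec:setup} come from \cite[Section~2]{Oke}. Lemma~\ref{lem:degree} is a real-valued, averaged form of the degree estimate for integer weights in \cite[Theorem~6.2]{Oke}. The matchings at exceptional vertices adapt \cite[Lemma~4.3]{Oke}, and counting edges at their earlier ends follows \cite[Lemma~5.2]{Oke}. Greedy extension of a sparse graph to triangles is also used in \cite{Zhang}. Lemma~\ref{lem:colouring} is a special case of the list version of Shannon's theorem due to Borodin, Kostochka and Woodall \cite{BKW}; its short proof here imitates the usual proof of Shannon's bound \cite{Shannon}. We also recall that fractional triangle packings of chordal graphs were studied in unrefereed notes of Traverso on Problem~81. We have not been able to consult those notes, and we claim no priority for the fractional bound in the chordal case. No result from any of these works is assumed in the proof.

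Section~\ref{sec:setup} collects the elementary facts, and Section~\ref{sec:fractional} proves Theorem~\ref{thm:stability}. Section~\ref{sec:construction} selects the triangles. Section~\ref{sec:rigidity} contains the final count and the proof of Theorem~\ref{thm:main}. We close with the questions left open.

\section{Defective orders and the extremal examples}\label{sec:setup}

Graphs are finite and simple. For vertex sets $U$ and $W$, we let $e(U)$ count the edges inside $U$ and, when the sets are disjoint, $e(U,W)$ the edges between them. We write $d(v,U)=|N(v)\cap U|$, and $\omega(U)$ for the largest order of a clique in $U$.

Asymptotic notation refers to a sequence of graphs with $n\to\infty$, from which finitely many terms may be discarded. The parameter $s$ may vary along the sequence. Error terms attached to vertices are uniform over the vertices. An expression such as $o(n)|U|$ means $\varepsilon n|U|$ with $\varepsilon\to0$; in particular, it vanishes when $U$ is empty.

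\begin{lemma}\label{lem:order}
Fix an $s$-defective order of $G$, and let $U\subseteq V(G)$. The induced order of $G[U]$ is $s$-defective, and every vertex of $G$ has at most $\omega(U)+s$ later neighbours in $U$.
\end{lemma}
\begin{proof}
The later neighbours of a vertex consist of a clique and at most $s$ other vertices. Intersect both parts with $U$.
\end{proof}

For integers $h\ge s$, define
\[
 \Phi(h)=h(n-h)-\binom{h-s}{2}.
\]

\begin{lemma}\label{lem:quadratic}
We have $\Phi(h)\le Q_s(n)$, with equality exactly when $h$ is a nearest integer to $(2(n+s)+1)/6$.
\end{lemma}
\begin{proof}
With $m=n+s$, expansion gives
\[
 \Phi(h)+\binom{s+1}2=\frac{m(m+1)}6-\frac{(m-3h)(m-3h+1)}6.
\]
The right side is a concave quadratic in $h$ with vertex $(2m+1)/6$. At a nearest integer we have $m-3h\in\{-2,-1,0,1\}$, so the last fraction is $0$ or $1/3$. Since the left side is an integer, it then equals $\lfloor m(m+1)/6\rfloor$.
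\end{proof}

\begin{lemma}\label{lem:examples}
If $s<h<n$, then $G=(K_{h-s}\sqcup\ind_s)\vee\ind_{n-h}$ satisfies $\rsd(G)\le s$ and $\cp(G)\ge\Phi(h)$.
\end{lemma}
\begin{proof}
Refer to the two sides of the join as the core and the pages, respectively. Let $P$ be a proper clique of an induced subgraph $F$. Every page of $F$ is $s$-simplicial, so we may suppose that all of them lie in $P$. Then $F$ has at most one page, and the neighbourhood in $F$ of each core vertex is a clique. Any vertex outside $P$ is therefore $s$-simplicial.

Give weight $-1$ to the edges inside the core and weight $1$ to the others. The total weight is $\Phi(h)$. A clique with one page and $j$ core vertices has weight $j-\binom j2\le1$, and a clique without a page has weight at most zero. Hence every clique partition has at least $\Phi(h)$ members.
\end{proof}

\section{Signed triangle weights and stability}\label{sec:fractional}

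Let $\nu(G)$ be the largest number of edge-disjoint triangles in $G$. Taking these triangles and all remaining edges singly gives
\begin{equation}\label{eq:triangles}
 \cp(G)\le e(G)-2\nu(G).
\end{equation}
Let $\nu^*(G)$ be the largest total of nonnegative weights on the triangles such that the triangles through each edge have total weight at most one. We use the following theorem; see also \cite{Yuster}.

\begin{theorem}[Haxell and R\"odl \cite{HR}]\label{thm:HR}
For every $\varepsilon>0$, all graphs $G$ of sufficiently large order $n$ satisfy $\nu(G)\ge\nu^*(G)-\varepsilon n^2$.
\end{theorem}

An \emph{admissible weighting} of $G$ assigns a number $z_{xy}\in[-1,1]$ to each pair of vertices, so that nonedges have weight zero and the three edges of each triangle have total weight at most one. We write $z(U)$ for the total weight of the pairs in $U$. The \emph{weighted degree} of $x$ is $\sum_{y\ne x}z_{xy}$.

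By linear programming duality, there are numbers $w_e\in[0,1]$ on the edges, with sum $\nu^*(G)$, whose sum on each triangle is at least one. Setting $z_e=1-2w_e$ on the edges gives an admissible weighting. By \eqref{eq:triangles} and Theorem~\ref{thm:HR}, it satisfies
\begin{equation}\label{eq:dual}
 z(V(G))=e(G)-2\nu^*(G)\ge\cp(G)-o(n^2).
\end{equation}

\begin{lemma}\label{lem:degree}
Let $F$ be a graph of order $m$ with an $s$-simplicial vertex, and let $\mu$ be the minimum weighted degree in an admissible weighting of $F$. Then $F$ has a clique $A$ with $|A|\ge\mu-s$ and
\begin{equation}\label{eq:degree}
 \sum_{u\in A}\ \sum_{x\in V(F)\setminus A}(1-z_{ux})\le|A|\,(m+2s+1-3\mu).
\end{equation}
In particular, $\mu\le(m+1)/3+s$.
\end{lemma}
\begin{proof}
Let $v$ be $s$-simplicial, and let $A\subseteq N(v)$ be a clique omitting at most $s$ neighbours of $v$. Put $k=|A|$ and $a=\sum_{u\in A}z_{vu}$. Then $\mu-s\le a\le k$. Adding the constraints of the triangles formed by $v$ and two vertices of $A$ gives
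\[
 z(A)+(k-1)a\le\binom k2.
\]
Denote the left side of \eqref{eq:degree} by $\Delta$. Summing the weighted degrees over $A$, we obtain
\begin{align*}
 k\mu+\Delta&\le2z(A)+k(m-k)\\
 &\le k(m-1)-2(k-1)a\\
 &\le k(m+1-2a)\le k(m+1+2s-2\mu).
\end{align*}
This is \eqref{eq:degree}. If $\mu>s$, then $k>0$, and $\Delta\ge0$ gives $3\mu\le m+2s+1$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take a weighting satisfying \eqref{eq:dual}. Repeatedly delete a vertex of minimum weighted degree in the remaining graph, and let $\mu_m$ be its weighted degree when $m$ vertices remain. Then
\[
 \sum_{m=1}^n\mu_m=z(V(G))\ge\frac{n^2}6-o(n^2).
\]
By Lemmas~\ref{lem:order} and \ref{lem:degree}, the numbers $(m+1)/3+s-\mu_m$ are nonnegative. Their sum is at most $\eta^2n^2$ for some positive $\eta\to0$, so one of those belonging to the $\lceil\eta n\rceil$ largest values of $m$ is at most $\eta n$. For this $m=n-o(n)$, Lemma~\ref{lem:degree} gives a clique $A$ with $|A|\ge n/3-o(n)$ for which the sum in \eqref{eq:degree} is $o(n^2)$.

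Put $B=V(G)\setminus A$. Restoring the $o(n)$ deleted vertices adds $o(n^2)$ to that sum. Thus, for some positive $\gamma\to0$,
\begin{equation}\label{eq:cross}
 \sum_{u\in A}\sum_{x\in B}(1-z_{ux})\le\gamma^2n^2.
\end{equation}
Every term is nonnegative and each nonedge contributes one, so $e(A,B)=|A||B|-o(n^2)$. Taking $A$ as one part and the other edges singly shows that $\cp(G)\le1+n|B|$. Hence both $A$ and $B$ have at least $n/7$ vertices.

Call a vertex \emph{good} if the terms of \eqref{eq:cross} involving it have sum at most $\gamma n$. All but at most $2\gamma n$ vertices are good. Let $x,x'$ be adjacent good vertices on the same side. By averaging, some $y$ on the other side satisfies
\[
 (1-z_{xy})+(1-z_{x'y})\le14\gamma<1.
\]
Then $xx'y$ is a triangle, and its constraint gives $z_{xx'}\le-1+14\gamma$. So all but $o(n^2)$ of the edges inside $A$ or $B$ have weight $-1+o(1)$. Consequently
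\begin{align*}
 \frac{n^2}6-o(n^2)\le z(V(G))
 &\le|A||B|-\binom{|A|}2-e(B)+o(n^2)\\
 &=\frac{n^2}6-\frac32\left(|A|-\frac n3\right)^2-e(B)+o(n^2).
\end{align*}
This forces $|A|=n/3+o(n)$ and $e(B)=o(n^2)$.
\end{proof}

\section{Integral partitions across a cut}\label{sec:construction}

This section does not use the elimination order. We begin with the recolouring step.

\begin{lemma}\label{lem:colouring}
Let $J$ be a graph of order $c$. Suppose that, from a palette of $b$ colours, at most $\tau$ are forbidden at each vertex. If $b\ge3c/2+2\tau$, then $J$ has a proper edge-colouring in which no edge has a colour forbidden at either end.
\end{lemma}
\begin{proof}
Colour as many edges as possible subject to these rules. Let $S(x)$ be the set of colours neither forbidden nor used at $x$. Then
\[
 |S(x)|>b-\tau-c\ge\max\{c/2+\tau,\ b/3\}.
\]
Suppose that an edge $uv$ is uncoloured. By maximality, $S(u)$ and $S(v)$ are disjoint, so every colour of $S(v)$ is forbidden or used at $u$. Hence more than $c/2$ edges at $u$ have colours in $S(v)$. Likewise, more than $c/2$ edges at $v$ have colours in $S(u)$. Some vertex $w$ is therefore joined to $u$ by a colour of $S(v)$ and to $v$ by a colour of $S(u)$.

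The sets $S(u),S(v),S(w)$ each have more than $b/3$ elements, so $S(w)$ meets one of the other two. By symmetry, assume that it meets $S(u)$. Recolour $uw$ from $S(u)\cap S(w)$, and give its former colour to $uv$. This colours one more edge, a contradiction.
\end{proof}

\begin{lemma}\label{lem:partition}
Suppose that $V(G)=C\sqcup R\sqcup T$ and that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|C|=n/3+o(n)$ and $|R|=2n/3+o(n)$.
\item $e(R)=o(n^2)$ and $e(C,R)=|C||R|-o(n^2)$.
\item Each vertex of $C$ has at most $n/20$ non-neighbours in $R$.
\item Each vertex of $R$ has at most $n/20$ non-neighbours in $C$ and at most $n/20$ neighbours in $R$.
\end{enumerate}
Then
\begin{equation}\label{eq:partition}
 \cp(G)\le e(C,R)-e(C)-e(R)+\sum_{x\in T}|d(x,R)-d(x,C)|+o(n)|T|.
\end{equation}
\end{lemma}
\begin{proof}
Note that $|T|=o(n)$. We select edge-disjoint triangles in three rounds. An edge between $C$ and $R$ is \emph{available} until it is used in a selected triangle.

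First treat the vertices $x\in T$ in turn. Choose a maximal matching $M_x$ of available edges between $N(x)\cap C$ and $N(x)\cap R$, and select the triangles formed by $x$ and the edges of $M_x$. Put
\[
 \ell_x=\min\{d(x,C),d(x,R)\}-|M_x|.
\]
Each of the two neighbourhoods has at least $\ell_x$ unmatched vertices. By maximality, a pair of unmatched vertices from opposite sides is a nonedge or belongs to an earlier matching. Hence $\ell_x^2\le o(n^2)+|T|n$, so $\ell_x=o(n)$ and
\begin{equation}\label{eq:matching}
 d(x,C)+d(x,R)-2|M_x|=|d(x,R)-d(x,C)|+o(n).
\end{equation}
This round uses at most $|T|$ available edges at each vertex.

Next treat the edges $rr'$ of $G[R]$ in turn. By (iv), at most $n/10$ vertices of $C$ fail to be adjacent to both $r$ and $r'$, and at most $n/10+2|T|$ are joined to one of them by an edge already used. At least $n/8$ vertices $v\in C$ therefore have both $vr$ and $vr'$ available. Among them choose one that has been chosen least often in this round, and select $vrr'$. If $v$ had been chosen $j$ times before, then $jn/8\le e(R)$. Thus each vertex of $C$ is chosen $o(n)$ times.

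Finally, use $R$ as a palette for the edges of $G[C]$. Forbid the colour $r$ at $v$ unless $vr$ is an available edge. By (iii) and the first two rounds, at most $\tau=n/20+o(n)$ colours are forbidden at each vertex. Since
\[
 \frac32|C|+2\tau=\frac{3n}5+o(n)<|R|,
\]
Lemma~\ref{lem:colouring} applies. For each edge $uv$ of colour $r$, select the triangle $uvr$. These triangles are edge-disjoint because the colouring is proper.

We have selected $e(C)+e(R)+\sum_{x\in T}|M_x|$ triangles. By \eqref{eq:triangles},
\[
 \cp(G)\le e(C,R)-e(C)-e(R)+e(T)
 +\sum_{x\in T}\bigl(d(x,C)+d(x,R)-2|M_x|\bigr).
\]
Now use \eqref{eq:matching} and $e(T)\le|T|^2=o(n)|T|$.
\end{proof}

\section{Exactness}\label{sec:rigidity}

\begin{proposition}\label{prop:rigidity}
Consider a sequence of graphs $G$ of orders $n\to\infty$, each with an $s$-defective order, where $s=o(n)$. If $\cp(G)\ge Q_s(n)$, then all but finitely many of them have the form \eqref{eq:extremal} and satisfy $\cp(G)=Q_s(n)$.
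\end{proposition}
\begin{proof}
Since $Q_s(n)=n^2/6+o(n^2)$, Theorem~\ref{thm:stability} provides a partition $A\sqcup B$.

\smallskip
\emph{Sorting the vertices.}
Put $f(v)=d(v,B)-d(v,A)$, and divide $V(G)$ into
\begin{gather*}
 H=\{v:f(v)\ge3n/10\},\qquad R=\{v:f(v)\le-3n/10\},\\
 Y=\{v:|f(v)|<3n/10\}.
\end{gather*}
A vertex of $A\setminus H$ has at least $n/30-o(n)$ non-neighbours in $B$. For a vertex of $B\setminus R$, the non-neighbours in $A$ and the neighbours in $B$ together number at least $n/30-o(n)$. By Theorem~\ref{thm:stability}, there are only $o(n)$ vertices of either kind. Thus $H$ differs from $A$, and $R$ from $B$, in $o(n)$ vertices. In particular $e(R)=o(n^2)$, and hence $\omega(R)=o(n)$.

Let $C$ consist of the vertices of $H$ with at most $n/20$ non-neighbours in $R$, and put
\[
 X=H\setminus C,\qquad h=|H|,\qquad k=\omega(H),\qquad D=h|R|-e(H,R).
\]
The definition of $X$ gives
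\begin{equation}\label{eq:XD}
 n|X|\le20D.
\end{equation}
Since $A\cap H$ is a clique, both $h$ and $k$ are $n/3+o(n)$. A vertex $v$ of a largest clique of $H$ has $d(v,A)\ge n/3-o(n)$, and so $d(v,B)\ge19n/30-o(n)$. It therefore has at most $n/30+o(n)$ non-neighbours in $R$, and lies in $C$. Thus
\begin{equation}\label{eq:Cclique}
 \omega(C)=k.
\end{equation}
It follows that $C$ also differs from $A$ in $o(n)$ vertices, and that
\[
 d(v,R)-d(v,C)=f(v)+o(n)\qquad(v\in V(G)).
\]

\smallskip
\emph{The partition.}
For $r\in R$, the last estimate gives
\[
 \bigl(|C|-d(r,C)\bigr)+d(r,R)\le n/30+o(n).
\]
So all the hypotheses of Lemma~\ref{lem:partition} hold with $T=X\cup Y$. In the sum in \eqref{eq:partition}, a vertex $x\in X$ contributes at most $d(x,R)$, because $f(x)\ge3n/10$. A vertex of $Y$ contributes at most $3n/10+o(n)$. Hence
\[
 \cp(G)\le e(H,R)-e(C)-e(R)+\frac{3n}{10}|Y|+o(n)\bigl(|X|+|Y|\bigr).
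\]
Substitute $e(H,R)=h(n-h)-h|Y|-D$. Using $h=n/3+o(n)$ and \eqref{eq:XD} to absorb the errors, we obtain
\begin{equation}\label{eq:cost}
 \cp(G)\le h(n-h)-e(C)-e(R)-\frac45D-\frac n{40}|Y|.
\end{equation}

\smallskip
\emph{The elimination order.}
Put $p=\max\{h-s-k,0\}$. We show that a positive value of $p$ is paid for by the missing pairs counted in $D$.

Fix an $s$-defective order, and let $R_0$ be the set of vertices of $R$ that precede all of $C$. By Lemma~\ref{lem:order}, every vertex has at most $\omega(R)+s=o(n)$ later neighbours in $R$. The first vertex of $C$ also has at most $n/20$ non-neighbours in $R$, so
\[
 |R_0|\ge|R|-\frac n{20}-o(n)=\frac{37n}{60}-o(n).
\]
Count each edge between $H$ and $R_0$ at its earlier end. This end lies in $R_0$ or in $X$. By Lemma~\ref{lem:order}, a vertex of $R_0$ has at most $k+s$ later neighbours in $H$. Therefore
\[
 h|R_0|-D\le e(H,R_0)\le(k+s)|R_0|+o(n)|X|.
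\]
With \eqref{eq:XD}, this gives $p|R_0|\le(1+o(1))D$. Since $h/|R_0|\le20/37+o(1)$, we conclude that $ph\le3D/5$. By \eqref{eq:Cclique},
\[
 e(C)\ge\binom k2\ge\binom{h-s}2-ph\ge\binom{h-s}2-\frac35D.
\]
Inserting this in \eqref{eq:cost} yields
\begin{equation}\label{eq:final}
 \cp(G)\le\Phi(h)-e(R)-\frac D5-\frac n{40}|Y|.
\end{equation}

\smallskip
\emph{Equality.}
By hypothesis and Lemma~\ref{lem:quadratic}, we have $\cp(G)\ge Q_s(n)\ge\Phi(h)$. So \eqref{eq:final} forces
\[
 \cp(G)=Q_s(n)=\Phi(h),\qquad e(R)=D=|Y|=0.
\]
Thus $G$ is the join of $G[H]$ and the independent set $R$, and $h$ is a nearest integer to $(2(n+s)+1)/6$. As $D=0$, we also have $X=\varnothing$ and $p=0$. Hence $H=C$ contains a clique of order $h-s$. Now \eqref{eq:cost} gives $e(H)\le\binom{h-s}2$, so that clique contains every edge of $G[H]$. Therefore $G$ has the form \eqref{eq:extremal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
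We claim that, for some integer $n_0\ge6$, every graph of order $n\ge(s+1)n_0$ with an $s$-defective order and $\cp(G)\ge Q_s(n)$ has the form \eqref{eq:extremal} and satisfies $\cp(G)=Q_s(n)$. Otherwise there are counterexamples with $n/(s+1)\to\infty$. Along them $n\to\infty$ and $s=o(n)$, contrary to Proposition~\ref{prop:rigidity}. The claim proves the upper bound and the necessity of \eqref{eq:extremal}.

Conversely, $n\ge6(s+1)$ ensures that $s<h<n$ in \eqref{eq:extremal}. By Lemmas~\ref{lem:quadratic} and \ref{lem:examples}, these graphs have $\rsd(G)\le s$ and $\cp(G)\ge Q_s(n)$. They have $s$-defective orders, so the upper bound gives equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rooted}]
A graph with $\rsd(G)\le s$ has an $s$-defective order, so Theorem~\ref{thm:main} gives all the assertions for $n\ge N_s$. For $n<N_s$, we have
\[
 \cp(G)-Q_s(n)\le\binom n2+\binom{s+1}2\le N_s^2.\qedhere
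\]
\end{proof}

\section{Open problems}

Okechukwu conjectures a formula for the maximum clique partition number at every order and every rooted defect \cite[Conjecture~7.1]{Oke}. It equals $Q_s(n)$ for $n\ge2s$. Theorem~\ref{thm:main} confirms the conjecture for $n\ge(s+1)n_0$, and the smaller orders remain open. One may also ask whether a single $s$-defective order suffices at those orders.

We have not estimated $n_0$. Every step except Theorem~\ref{thm:HR} is an elementary count, and that theorem is used only in \eqref{eq:dual}. A direct proof of Theorem~\ref{thm:stability} that avoids it could therefore lead to a reasonable numerical threshold.

\end{document}
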